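\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{{\bf On a direct computation of rank two Donaldson-Thomas invariants}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\MF}{MF}
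\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\length}{length}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Toda's formula for the rank two D0-D6
Donaldson-Thomas invariants of a Calabi-Yau 3-fold, and of the integrality
of the associated BPS numbers. The invariants are evaluated from their
definition, by means of a $\Gm$-action on the Quot scheme of points.
No wall-crossing formula is used.
\end{abstract}

\section{Introduction}
The aim of this article is to give a direct proof of the formula of
Toda~\cite{Tod} for the Donaldson-Thomas (DT) invariants of
zero-dimensional sheaves with two sections.

The earlier proofs known to us all go through wall-crossing. Toda evaluates
the sum over trees in the formula of Joyce-Song~\cite{JS}. The shortest
derivation is that of Stoppa~\cite[Section~2]{Sto}, who applies the
Baker-Campbell-Hausdorff formula to the identity of
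Kontsevich-Soibelman~\cite{KS}. (See also~\cite{MPS}, and~\cite{Nag} for
higher ranks.) That calculation is brief, but the identity from which it
starts is not elementary. One needs Joyce's theory of virtual
indecomposables, the Behrend function identities for all pairs of objects,
the theorem that integration is a morphism of Lie algebras, and the values
of the rank zero invariants.

We assume none of these. Apart from the definition of the invariants, our
inputs are the rank one formula and the three standard facts on Behrend
functions and Milnor fibers listed in Subsection~\ref{sub:DT}.

\subsection{Rank one Donaldson-Thomas invariant}
Throughout, $X$ is a smooth complex projective 3-fold with $K_X\cong\oO_X$
and $H^1(\oO_X)=0$. Writing $\nu$ for the Behrend function~\cite{Beh}, we put
\[
\DT(1,n)=\int_{\Hilb^n(X)}\nu\,d\chi,\qquad a_n=(-1)^n\DT(1,n).
\]
\begin{thm}[\cite{BF}, \cite{LP}, \cite{Li}]\label{thm:one}
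With $M(q)=\prod_{k\ge1}(1-q^k)^{-k}$, one has
$\sum_{n\ge0}a_nq^n=M(q)^{\chi(X)}$.
\end{thm}

\subsection{Rank two Donaldson-Thomas invariant}
The invariant $\DT(2,n)\in\mathbb{Q}$ counts semistable surjections
$\oO_X^{\oplus2}\to F$ with $\length F=n$. Its definition is recalled in
Section~\ref{sec:Hall}. Put $N(q)=q\frac{d}{dq}\log M(q)$ and
\[
\Delta=\{(m_1,m_2,m_3)\in\ZZ_{\ge0}^3:-m_3\le m_1-m_2<m_3\}.
\]
For three power series, $\{f_1\cdot f_2\cdot f_3\}_\Delta$ is obtained by
expanding the product and keeping the terms $q^{m_1}q^{m_2}q^{m_3}$ with
$(m_1,m_2,m_3)\in\Delta$. The result to be proved is the following.

\begin{thm}[{\cite[Theorem~1.2]{Tod}}]\label{thm:main}
The rank two invariants are given by
\[
\sum_{n\ge0}\DT(2,n)q^n=\frac14M(q)^{2\chi(X)}
-\frac{\chi(X)}2\{M(q)^{\chi(X)}\cdot M(q)^{\chi(X)}\cdot N(q)\}_\Delta .
\]
\end{thm}

The idea is to work on the whole Quot scheme, and to cut it according to
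the length $i$ of the subsheaf generated by the first section. After
passing from $\GL(2,\CC)$ to its maximal torus, all that remains of the
stability condition is the sign of $2i-n$. Each piece retracts onto
$\Hilb^i(X)\times\Hilb^{n-i}(X)$, and the integrals along the fibers are
read off from a linear chart. Odd and even $n$ are treated together.

\subsection{Integrality property}
Set $\Omega(2,n)=\DT(2,n)-\frac14\DT(1,n/2)$, where the last term is
omitted for odd $n$. We also obtain a short proof of Toda's second result.

\begin{thm}[{\cite[Theorem~1.3]{Tod}}]\label{thm:int}
Every $\Omega(2,n)$ is an integer.
\end{thm}

Toda proves this by analysing five strata of the semistable locus. We
follow Stoppa~\cite[Section~2]{Sto} in reducing it to a congruence modulo
$4$, and replace his argument with binomial coefficients by the
observation that both sides of the congruence are multiplicative.

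\subsection{Acknowledgement of earlier work}
Several ingredients are borrowed. Toda applies the relations
(\ref{rel}) below to the semistable locus in~\cite[Section~5]{Tod}, and
(\ref{HN}) rests on the usual Harder-Narasimhan stratification.
Lemma~\ref{lem:flip} is known. Its first part is the local form of an
identity of Joyce-Song~\cite[Theorem~5.11]{JS}, and its second part is the
numerical form of the integral identity of~\cite[Section~4.4]{KS}. The
proof given here shortens the blow-up argument of~\cite{JS}. Related
push-forward arguments appear in~\cite{DM} and~\cite{Bu}, and
Kiem-Li~\cite{KL} treat simple wall-crossings as $\Gm$-flips. The critical
locus description of the Quot scheme and its weighted Euler characteristic
are in Beentjes-Ricolfi~\cite{BR}. Our charts are the standard charts of
non-commutative Hilbert schemes (cf.~\cite{Rei}). The form (\ref{coeff}) of
the answer appears in~\cite{Sto}.

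\subsection{Notation and convention}
We work over $\CC$. For a constructible function $\alpha$ on $U$, we write
$\int_U\alpha\,d\chi=\sum_kk\,\chi(\alpha^{-1}(k))$. Such integrals may be
computed fiber by fiber along any morphism. The space of lines in $V$ is
$\PP(V)$, so $\chi(\PP(V))=\dim V$, also for $V=0$. We denote by
\[
C\subset T\subset B\subset G=\GL(2,\CC)
\]
the subgroups of scalar, diagonal and upper triangular matrices.

\section{Hall algebras and Donaldson-Thomas invariants}\label{sec:Hall}
In this section, we recall from~\cite{JS}, \cite{Tod} how $\DT(2,n)$ is
defined.

\subsection{Moduli stacks}
Consider the abelian category of maps $s\colon\oO_X^{\oplus r}\to F$, with
$F$ a zero-dimensional coherent sheaf, whose morphisms are commutative
squares. Let $\mM$ be its moduli stack. The \emph{class} of an object is
$(r,n)$, where $n=\length F$. For $r>0$, the object is \emph{semistable} if
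$s$ is surjective and
\[
\length s(\oO_X\otimes L)\ge\frac nr\dim L
\quad\text{for all subspaces }L\subset\CC^r .
\]
Fix $n\ge0$, and let $Q=\Quot^{(n)}(\oO_X^{\oplus2})$ be the scheme of
length $n$ quotients. We write its points as $(F,v_1,v_2)$, where
$v_1,v_2$ are sections generating $F$. The group $G$ acts on $Q$ from the
right, $C$ acts trivially, and $[Q/G]\subset\mM$ is the open substack of
surjective objects of class $(2,n)$.

\begin{rmk}
In~\cite{Tod} the objects are viewed as complexes. Only surjective ones
occur below, and as a complex such an object is the sheaf $K=\ker s$. The
map $s$ is recovered as the cokernel of
$K\to\Hom(K,\oO_X)^*\otimes\oO_X$. Since $\Ext^1(K,\oO_X)=0$, this
construction is compatible with extensions and deformations of $K$. Thus
the two points of view give the same invariants.
\end{rmk}

\subsection{Hall algebra}
The Hall algebra $\hH$ is spanned over $\mathbb{Q}$ by the classes
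$[\xX]=[\xX\to\mM]$ of finite type stacks with affine stabilizers. The
product $[\xX_1]*[\xX_2]$ is the stack of exact sequences
$0\to E_1\to E\to E_2\to0$ with $E_k$ in $\xX_k$, mapped to $\mM$ by $E$.
There are three kinds of relations~\cite[Section~6]{Joy}: additivity for
stratifications, the rule $[\xX\times U]=\chi(U)[\xX]$ for a
quasi-projective variety $U$, and a rule which replaces a group acting on
$U$ by subgroups of its maximal torus. We need the last one only for $G$
and $B$, where it reads
\begin{equation}\label{rel}
[U/G]=\tfrac12[U/T]-\tfrac34[U/C],\qquad [U/B]=[U/T]-[U/C].
\end{equation}
(In the definition of~\cite[Section~6.2]{Joy}, the coefficient of $[U/T]$
is the inverse order of the Weyl group. The coefficients of $[U/C]$ are the
limits as $\ell\to1$ of
$\frac1{\ell-1}\bigl(\frac1{\ell(\ell+1)}-\frac12\bigr)$ and
$\frac1{\ell-1}\bigl(\frac1\ell-1\bigr)$.)

A representable morphism over $\mM$ which is an equivalence on
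$\CC$-points is an isomorphism on suitable strata~\cite[Section~3]{Bri},
so its source and target have the same class.

\subsection{Donaldson-Thomas invariant}\label{sub:DT}
Let $\delta^{(r,n)}\in\hH$ be the class of the stack of semistable objects
of class $(r,n)$. Its logarithm in rank two is
\[
\epsilon^{(2,n)}=\delta^{(2,n)}-\tfrac12\,\delta^{(1,n/2)}*\delta^{(1,n/2)},
\]
where the product is omitted for odd $n$.

\begin{defi}[{\cite[Section~5.3]{JS}, \cite[Section~3]{Tod}}]\label{def:DT}
Write $\epsilon^{(2,n)}=\sum_kc_k[U_k/C]$ with $c_k\in\mathbb{Q}$, where
$C\cong\Gm$ acts trivially on the varieties $U_k$. Then
\[
\DT(2,n)=-\sum_kc_k\int_{U_k}\nu_{\mM}\,d\chi .
\]
\end{defi}
Any such expression may be used, and we will write one down explicitly.
Algebraic spaces $U_k$ are allowed, as they are stratified by varieties.

For a regular function $f$, let $\MF_f(p)$ be the Milnor fiber of $f-f(p)$
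at $p$, and put $\phi_f(p)=1-\chi(\MF_f(p))$. We use the following facts.
The first two are in~\cite[Section~1]{Beh} and~\cite[Section~4]{JS}. The
third is the compatibility of nearby cycles with proper
push-forward~\cite{Ver}, \cite[Section~4.2]{JS}.
\begin{itemize}
\item[(F1)] The value $\nu_U(p)$ depends only on the analytic germ of $U$
at $p$. It is multiplicative for products, and
$\nu_U=(-1)^d\pi^*\nu_{U'}$ for a smooth morphism $\pi\colon U\to U'$ of
schemes or stacks of relative dimension $d$.
\item[(F2)] If $f$ is a function on a smooth variety $V$, then $\phi_f$
equals $(-1)^{\dim V}\nu_{\Crit(f)}$ on the critical scheme $\Crit(f)$,
and vanishes elsewhere.
\item[(F3)] Let $g$ be a function on a smooth variety $W$, and let
$w\in W$. There is a linear functional $\Psi$ on the constructible
functions on $W$, with $\Psi(1_Z)=\chi(\MF_{g|_Z}(w))$ for closed
subvarieties $Z\ni w$, such that
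\[
\Psi(\pi_*1)=\int_{y\in\pi^{-1}(w)}\chi(\MF_{g\circ\pi}(y))\,d\chi
\]
for every proper $\pi\colon Y\to W$. Here $\pi_*1$ is the Euler
characteristic of the fibers of $\pi$.
\end{itemize}
Since $\dim G=4$, the pull-back of $\nu_{\mM}$ to $Q$ is $\nu_Q$.

\section{Computation of $\DT(2,n)$}
In this section, we prove Theorem~\ref{thm:main}. The letters $i,j$ always
denote non-negative integers with $i+j=n$, and $\eta_i\in\{0,\pm1\}$ is
the sign of $i-j$.

\subsection{Computation of $\epsilon^{(2,n)}$}
We stratify $Q$ by the $B$-invariant locally closed subsets
\[
Q_i=\{(F,v_1,v_2)\in Q:\length(\oO_Xv_1)=i\}.
\]
Direct sum embeds $H_i=\Hilb^i(X)\times\Hilb^j(X)$ into $Q$ with image in
$Q_i$, and there is a retraction
\[
\rho\colon Q_i\to H_i,\qquad
(F,v_1,v_2)\mapsto(\oO_Xv_1,v_1)\oplus(F/\oO_Xv_1,v_2).
\]
Write $T=C\times\Gm$, where $t\in\Gm$ acts by $v_2\mapsto tv_2$. A subsheaf
of $\oO_X^{\oplus2}$ preserved by some $t\ne1$ is the sum of its two
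eigensheaves. Hence $\Gm$ fixes $H_i$ and acts freely on
$Q_i\setminus H_i$. Both $\rho$ and $\nu_Q$ descend to the algebraic space
\[
P_i=(Q_i\setminus H_i)/\Gm .
\]
Finally, let $\sigma\in G$ be the element exchanging $v_1$ and $v_2$. It
normalizes $T$ and carries $H_i$ to $H_j$.

\begin{lem}\label{lem:eps}
In $\hH$, one has
\[
\epsilon^{(2,n)}=\sum_{i=0}^n
\left(\frac{\eta_i}2[P_i/C]-\frac{1+2\eta_i}4[Q_i/C]\right).
\]
\end{lem}
\begin{proof}
A point of $[Q_i/B]$ is a surjective object $E$ of class $(2,n)$ together
with a line in $\CC^2$ generating a subsheaf of length $i$. Equivalently,
it is an exact sequence $0\to E_1\to E\to E_2\to0$ with $E_1,E_2$
surjective of classes $(1,i),(1,j)$. So
$[Q_i/B]=\delta^{(1,i)}*\delta^{(1,j)}$.

A surjective $E$ fails to be semistable exactly when some line generates a
subsheaf of length less than $n/2$. Such a line is unique, because two
distinct lines generate $F$. Thus
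$\delta^{(2,n)}=[Q/G]-\sum_{i<n/2}[Q_i/B]$, and therefore
\begin{equation}\label{HN}
\epsilon^{(2,n)}=[Q/G]-\sum_i\frac{1-\eta_i}2[Q_i/B].
\end{equation}
Applying (\ref{rel}) and then $Q=\coprod_iQ_i$, we get
\[
\epsilon^{(2,n)}=\sum_i
\left(\frac{\eta_i}2[Q_i/T]-\frac{1+2\eta_i}4[Q_i/C]\right).
\]
Now $[Q_i/T]=[P_i/C]+[H_i/T]$. The terms $[H_i/T]$ cancel, since
$\eta_i=-\eta_j$ and $\sigma$ gives an isomorphism
$[H_i/T]\cong[H_j/T]$ over $\mM$.
\end{proof}

\subsection{Computation of the weighted Euler characteristics}
It remains to integrate $\nu_Q$ over $Q_i$ and $P_i$. We first treat the
linear situation.

\begin{lem}\label{lem:flip}
Let $f$ be a polynomial on a vector space $V=V_0\oplus V_+\oplus V_-$
which is invariant under the $\Gm$-action $(x,y,z)\mapsto(x,ty,t^{-1}z)$.
Put $f_0=f|_{V_0}$ and $d_\pm=\dim V_\pm$. Then for $p\in V_0$,
\begin{align}
\int_{\PP(V_+)}\phi_f(p,y,0)\,d\chi-\int_{\PP(V_-)}\phi_f(p,0,z)\,d\chi
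&=(d_+-d_-)\,\phi_{f_0}(p),\label{flip1}\\
\int_{V_+}\phi_f(p,y,0)\,d\chi&=\phi_{f_0}(p).\label{flip2}
\end{align}
\end{lem}
\begin{proof}
Each monomial of $f$ has the same degree in $y$ as in $z$. So
$f(x,y,z)=g(x,y\otimes z)$ for some polynomial $g$ on
$W=V_0\oplus(V_+\otimes V_-)$. Consider the smooth varieties
\[
Y_+=\{y\ne0\}/\Gm,\qquad Y_-=\{z\ne0\}/\Gm,
\]
and the maps $\pi_\pm\colon Y_\pm\to W$ given by $(x,y\otimes z)$. These
are proper, because $Y_\pm$ is a vector subbundle of the trivial bundle
$\PP(V_\pm)\times W$ over $\PP(V_\pm)$. The fiber of $\pi_\pm$ over $(x,u)$
is $\PP(V_\pm)$ if $u=0$, a point if $u$ has rank one, and empty otherwise.
Hence
\[
\pi_{+*}1-\pi_{-*}1=(d_+-d_-)\,1_{V_0}.
\]
Apply the functional $\Psi$ of (F3) at $w=(p,0)$. The quotient maps onto
$Y_\pm$ are submersions, so the Milnor fibers of $g\circ\pi_\pm$ and $f$ at
corresponding points have the same Euler characteristic. We obtain
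(\ref{flip1}) with $\chi(\MF)$ in place of $\phi$. Subtracting this from
$\chi(\PP(V_+))-\chi(\PP(V_-))=d_+-d_-$ gives (\ref{flip1}).

Next replace $V_+$ by $V_+\oplus\CC$, with $f$ independent of the new
coordinate. Since $\PP(V_+\oplus\CC)=\PP(V_+)\sqcup V_+$, the difference of
the two instances of (\ref{flip1}) is (\ref{flip2}).
\end{proof}

\begin{prop}\label{prop:int}
For $i+j=n$, one has
\[
\int_{Q_i}\nu_Q\,d\chi=a_ia_j,\qquad
\int_{P_i}\nu_Q\,d\chi-\int_{P_j}\nu_Q\,d\chi=(i-j)\,a_ia_j .
\]
\end{prop}
\begin{proof}
Fix $p=(F_1,v_1)\oplus(F_2,v_2)\in H_i$, and let $Q_p\subset Q_i$ and
$P_p\subset P_i$ be the fibers of $\rho$ over $p$. By (F1), the integral of
$(-1)^n\nu_{H_i}$ over $H_i$ is $a_ia_j$. So it is enough to prove
\begin{equation}\label{fiber}
\begin{split}
\int_{Q_p}\nu_Q\,d\chi&=(-1)^n\nu_{H_i}(p),\\
\int_{P_p}\nu_Q\,d\chi-\int_{P_{\sigma(p)}}\nu_Q\,d\chi
&=(i-j)(-1)^n\nu_{H_i}(p).
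\end{split}
\end{equation}
All quotients in (\ref{fiber}) are supported on one finite set. This set
has an analytic neighborhood isomorphic to an open subset of $\CC^3$, and
the quotients supported in that neighborhood form analytic open subspaces
of $Q$ and $H_i$. By (F1) we may therefore take $X=\CC^3$, with coordinates
$\xi_1,\xi_2,\xi_3$.

\emph{A linear chart.}
For $k=1,2$, choose a set $S_k$ of monomials, closed under taking divisors,
such that $S_kv_k$ is a basis of $F_k$. (Take the standard monomials for a
term order.) For each $\mu\ne1$ in $S_k$, fix a factorization
$\mu=\xi_l\mu'$. Let $U\subset Q$ be the open subscheme where the $n$
vectors $e_{k,\mu}=\mu v_k$, $\mu\in S_k$, form a basis of $F$. Writing
$A_l$ for multiplication by $\xi_l$ in this basis, we identify $U$ with the
scheme of $n\times(3n+2)$ matrices
\[
(A_1\,|\,A_2\,|\,A_3\,|\,v_1\,|\,v_2)
\]
in which the $A_l$ commute and $n$ columns are prescribed:
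$v_k=e_{k,1}$ if $S_k\neq\emptyset$, and $A_le_{k,\mu'}=e_{k,\mu}$ for the
chosen factorizations.

Let $V$ be the vector space of all choices of the other $2n+2$ columns. We
say that the row indexed by $e_{k,\mu}$, and the columns $A_le_{k,\mu}$ and
$v_k$, have type $k$. There are $i$ rows and $2i+1$ free columns of type
$1$, and $j$ rows and $2j+1$ free columns of type $2$. Sorting by type
splits an element of $V$ into blocks
\[
\begin{pmatrix}x'&y\\ z&x''\end{pmatrix},\qquad
(x',x'')\in V_0,\quad y\in V_+,\quad z\in V_- .
\]
Then $p\in V_0$, the dimension of $V$ is even, and
\begin{equation}\label{dims}
\begin{split}
\dim V_0&=i(2i+1)+j(2j+1)\equiv n \pmod 2,\\
d_+-d_-&=i(2j+1)-j(2i+1)=i-j .
\end{split}
\end{equation}

\emph{The Behrend functions.}
On the space of all $n\times(3n+2)$ matrices, the function
$\tr(A_1[A_2,A_3])$ is invariant under change of basis, and its critical
scheme is cut out by the commutators of the $A_l$. Change of basis
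identifies $\GL(n,\CC)\times V$ with an open subset of this space, namely
the one where the $\mu v_k$, computed through the chosen factorizations,
form a basis. So the restriction $f$ of the function to $V$ has
$\Crit(f)=U$. The same argument for the two diagonal blocks shows that
$\Crit(f_0)$ is an open neighborhood of $p$ in $H_i$. By (F2) and
(\ref{dims}),
\begin{equation}\label{nu}
\phi_f|_U=\nu_Q,\qquad \phi_f|_{V\setminus U}=0,\qquad
\phi_{f_0}(p)=(-1)^n\nu_{H_i}(p).
\end{equation}

\emph{The fibers.}
Replacing $v_2$ by $tv_2$ rescales the basis vectors $e_{2,\mu}$, so it
acts on the chart by $(y,z)\mapsto(ty,t^{-1}z)$. This action on $V$
conjugates the $A_l$ by $\diag(t\cdot1_i,1_j)$, hence preserves $f$.

At a point of $Q_p$, the set $S_1v_1$ is a basis of $\oO_Xv_1$ and
$S_2v_2$ is a basis of $F/\oO_Xv_1$. So the point lies in $U$, with $z=0$
and with diagonal blocks $p$. Conversely, at a point of $U$ of this form,
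the span of the $e_{1,\mu}$ is a submodule containing $v_1$. It therefore
equals $\oO_Xv_1$, and the point lies in $Q_p$. Exchanging the two types as
well, we find
\[
Q_p=U\cap(p+V_+),\qquad \sigma(Q_{\sigma(p)})=U\cap(p+V_-).
\]
Thus $P_p$ and $P_{\sigma(p)}$ are the subsets of $\PP(V_+)$ and $\PP(V_-)$
cut out by $U$. Since $\nu_Q$ is $\sigma$-invariant, (\ref{dims}) and
(\ref{nu}) turn the two identities of Lemma~\ref{lem:flip} into
(\ref{fiber}).
\end{proof}

\subsection{Generating series of $\DT(2,n)$}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Insert Lemma~\ref{lem:eps} and Proposition~\ref{prop:int} into
Definition~\ref{def:DT}. Since $\sum_i\eta_ia_ia_j=0$, we get
\begin{equation}\label{coeff}
\DT(2,n)=\frac14\sum_{i+j=n}a_ia_j
-\frac12\sum_{\substack{i+j=n\\ i>j}}(i-j)\,a_ia_j .
\end{equation}
Put $a(q)=M(q)^{\chi(X)}$. By Theorem~\ref{thm:one}, the first sum is the
coefficient of $q^n$ in $a(q)^2$.

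For the second sum, note that
$\chi(X)N(q)a(q)=qa'(q)=\sum_kka_kq^k$. When $m_1+m_2+m_3=n$, the
inequalities defining $\Delta$ say that $m_1<n/2$ and $m_2\le n/2$. So we
may sum over all triples with $m_1<n/2$ and then remove those with
$m_2>n/2$, for which $m_1<n/2$ is automatic. The coefficient of $q^n$ in
$\chi(X)\{a(q)\cdot a(q)\cdot N(q)\}_\Delta$ is therefore
\[
\sum_{j<n/2}a_j\cdot ia_i-\sum_{i>n/2}a_i\cdot ja_j ,
\]
which is the second sum in (\ref{coeff}).
\end{proof}

\section{Integrality property}
In this section, we deduce the integrality of $\Omega(2,n)$ from
(\ref{coeff}). For a series $h$, let $h_{\rm ev}$ be the sum of its terms of
even degree.

\begin{lem}[{cf.~\cite[Section~2]{Sto}}]\label{lem:cong}
The series $a(q)=M(q)^{\chi(X)}$ satisfies
$(a^2)_{\rm ev}\equiv a(-q^2)\pmod4$.
\end{lem}
\begin{proof}
The odd part of a square in $\ZZ[[q]]$ is divisible by $2$. Hence
$h\mapsto(h^2)_{\rm ev}$ is multiplicative modulo $4$, and defines a
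$q$-adically continuous homomorphism
\[
\Phi\colon1+q\ZZ[[q]]\to(\ZZ/4\ZZ)[[q]]^\times .
\]
The map $h\mapsto h(-q^2)$ is another one. As
$a=\prod_kh_k^{-\chi(X)}$ with $h_k=(1-q^k)^k$, it is enough to compare
them on each $h_k$. For odd $k$,
\[
\Phi(h_k)=\Phi(1-q^k)^k=(1+q^{2k})^k=h_k(-q^2).
\]
For even $k$, the congruence $(1-u)^4\equiv(1-u^2)^2\pmod4$ gives
\[
\Phi(h_k)=(1-q^k)^{2k}\equiv(1-q^{2k})^k=h_k(-q^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
If $n$ is odd, every $i-j$ in (\ref{coeff}) is odd, and
\[
\Omega(2,n)=\sum_{i>j}\frac{1-(i-j)}2\,a_ia_j\in\ZZ .
\]
If $n=2m$, every $i-j$ is even, so
\[
\Omega(2,2m)\equiv\frac14\Bigl(\sum_{i+j=2m}a_ia_j-(-1)^ma_m\Bigr)
\pmod{\ZZ}.
\]
The right-hand side is an integer by Lemma~\ref{lem:cong}.
\end{proof}

\end{document}
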